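\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alt}{\bigwedge\nolimits}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}

\title{Electrical networks and isotropic subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam embedded the space of cactus networks in $\Gr(n+1,2n)$ as the totally nonnegative part of a linear slice. Chepuri, George and Speyer showed that this slice consists of the subspaces isotropic for an explicit skew-symmetric form. We give a short proof of their theorem by induction on $n$. It uses no dimension formula, no representation theory and no linear independence of Lam's vectors, and it identifies the slice over every field. We also compare it with earlier arguments.
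\end{abstract}

\section{Introduction}

This paper concerns the linear equations satisfied by planar networks of resistors. Lam~\cite{Lam} realized a compactification of the space of these networks inside a Grassmannian, and Chepuri, George and Speyer~\cite{CGS} recognized the equations of the image as an isotropy condition. Our purpose is to prove their result by elementary linear algebra.

Consider a graph embedded in a disc, with a positive conductance on each edge and with $n$ boundary vertices labeled $1,3,\dots,2n-1$ in circular order. The even numbers in $[2n]=\{1,\dots,2n\}$ label the boundary arcs between these vertices. A \emph{grove} is a spanning forest each of whose trees meets the boundary, and its weight is the product of its conductances. The trees of a grove cut the odd numbers into a noncrossing partition $\sigma$. Together with its Kreweras complement on the even numbers, $\sigma$ forms a noncrossing partition $\pi$ of $[2n]$ with $n+1$ blocks, called a \emph{Kreweras pair}. Write $\Lambda_\pi$ for the total weight of the groves giving $\pi$. These definitions also apply to \emph{cactus networks}, in which boundary vertices may be glued together along a noncrossing partition.

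Let $e_1,\dots,e_{2n}$ be the standard basis of $\R^{2n}$, and let $e_I$ be the wedge of the $e_i$ with $i\in I$, in increasing order. A set $I\subseteq[2n]$ is \emph{concordant} with $\pi$ if it meets every block of $\pi$ exactly once. Put
\[
f_\pi=\sum_{I\text{ concordant with }\pi}e_I,
\qquad
H_n=\Span\{f_\pi:\pi\text{ a Kreweras pair on }[2n]\}\subseteq\Alt^{n+1}\R^{2n}.
\]
Lam sends a cactus network to the point $[\sum_\pi\Lambda_\pi f_\pi]$ of $\P(H_n)$. We write $\mathcal X_n$ for the set of all points obtained in this way.

A \emph{Pl\"ucker vector} of a subspace is the wedge of one of its bases. Pl\"ucker vectors embed the Grassmannian $\Gr(n+1,2n)$ in $\P(\Alt^{n+1}\R^{2n})$. A subspace is \emph{totally nonnegative} if it has a Pl\"ucker vector with nonnegative coordinates. Define a skew-symmetric form $\Omega=\Omega_n$ on $\R^{2n}$ by
\begin{equation}\label{eq:Omega}
\Omega_n(x,y)=\sum_{j=1}^{2n-1}(-1)^{j+1}(x_jy_{j+1}-x_{j+1}y_j)+(-1)^n(x_1y_{2n}-x_{2n}y_1).
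\end{equation}
Let $\IG^\Omega(n+1,2n)$, or $\IG_n$ for short, be the set of $(n+1)$-dimensional subspaces on which $\Omega_n$ vanishes. Subspaces on which $\Omega_n$ vanishes are called \emph{isotropic}.

\begin{example}\label{eg:resistor}
Our running example is a single resistor of conductance $c$, so $n=2$. The Kreweras pairs are $13|2|4$ and $1|3|24$, with grove weights $c$ and $1$. Lam's point is
\[
c\,(e_{124}+e_{234})+(e_{123}+e_{134})=(e_1-e_3)\wedge(e_2-e_4)\wedge(ce_2+e_3).
\]
The first two factors span the kernel of $\Omega_2$, so the three factors span an isotropic subspace.
\end{example}

The result we prove is the following.

\begin{theorem}[{\cite[Theorem 1.5]{CGS}}]\label{thm:main}
For every $n\geq1$,
\[
\P(H_n)\cap\Gr(n+1,2n)=\IG^\Omega(n+1,2n).
\]
Consequently, a subspace in $\Gr(n+1,2n)$ belongs to $\mathcal X_n$ if and only if it is totally nonnegative and isotropic for $\Omega$.
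\end{theorem}

\begin{remark}
In~\cite{CGS}, our labels $2i-1$ and $2i$ are written $i$ and $\tilde i$; with this change, \eqref{eq:Omega} is the form used there. The space $\P(H_n)$ is there denoted $\R\P^{\Cat_n-1}$, because the $f_\pi$ are independent and are counted by the Catalan number $\Cat_n$. We will not use either fact.
\end{remark}

The proof rests on two observations. First, the isotropic subspaces containing a basis vector $e_i$ form a copy of $\IG_{n-1}$, so induction applies to them. Second, if an isotropic subspace contains $u+v$ and $\Omega(u,v)\neq0$, then its Pl\"ucker vector is a sum of those of two isotropic subspaces, one containing $u$ and one containing $v$. Since $\Omega$ pairs each basis vector nontrivially with the next, repeating this splitting reduces everything to the first case.

Section~\ref{sec:background} states the two facts that we quote, Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:comparison} discusses earlier work.

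\section{Background}\label{sec:background}

\subsection{Kreweras pairs}\label{sec:kreweras}

A partition of a set of integers is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. Call a noncrossing partition of $[2n]$ \emph{bicolored} if no block contains both an odd and an even number.

Fix a noncrossing partition $\sigma$ of the odd numbers in $[2n]$. Among the partitions $\tau$ of the even numbers for which $\sigma\sqcup\tau$ is noncrossing, there is one which all the others refine. This is the \emph{Kreweras complement} $\tilde\sigma$, and $\sigma\sqcup\tilde\sigma$ has $n+1$ blocks~\cite{Kreweras}. Hence every bicolored partition of $[2n]$ has at least $n+1$ blocks, and the Kreweras pairs are the bicolored partitions with exactly $n+1$ blocks.

\subsection{Lam's theorem}

\begin{theorem}[{\cite[Theorem 5.8]{Lam}}]\label{thm:Lam}
The set $\mathcal X_n$ consists of the totally nonnegative points of $\P(H_n)\cap\Gr(n+1,2n)$.
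\end{theorem}

Lam indexes coordinates by the complementary sets and so works in $\Gr(n-1,2n)$; we follow the convention of~\cite{CGS}. His theorem does not involve $\Omega$. As in~\cite{CGS}, it serves only to deduce the second sentence of Theorem~\ref{thm:main} from the first.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We will show that $H_n$ is the span of the Pl\"ucker vectors of the members of $\IG_n$. This suffices because of the standard fact that isotropy is a linear condition on Pl\"ucker vectors.

\begin{lemma}\label{lem:linear}
Let $X\in\Gr(n+1,2n)$. If a Pl\"ucker vector of $X$ is a linear combination of Pl\"ucker vectors of members of $\IG_n$, then $X\in\IG_n$.
\end{lemma}

\begin{proof}
If not, $X$ has a basis $w_1,\dots,w_{n+1}$ with $\Omega(w_1,w_2)\neq0$. Choose linear forms $\alpha_3,\dots,\alpha_{n+1}$ on $\R^{2n}$ with $\alpha_p(w_q)=\delta_{pq}$ for all $q$. The alternating form $\Omega\wedge\alpha_3\wedge\dots\wedge\alpha_{n+1}$ is a linear functional on $\Alt^{n+1}\R^{2n}$. It restricts to zero on every isotropic subspace, yet it takes the value $\Omega(w_1,w_2)\neq 0$ on $w_1\wedge\dots\wedge w_{n+1}$. This is a contradiction.
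\end{proof}

Next we set up the induction. Let $1<i<2n$, and let $\pi$ be a Kreweras pair on $[2n-2]$. Form a partition $\pi^i$ of $[2n]$ by adding $2$ to every element $j\geq i$, placing $i+1$ in the block of $i-1$, and making $\{i\}$ a new block. The result is bicolored and has $n+1$ blocks, so it is a Kreweras pair.

\begin{lemma}\label{lem:singleton}
For $n\geq2$, every Kreweras pair on $[2n]$ equals $\pi^i$ for some $\pi$ and some $1<i<2n$.
\end{lemma}

\begin{proof}
Since $n+1<2n$, some block is not a singleton. Choose $a<b$ in a common block with $b-a$ minimal. An element strictly between $a$ and $b$ shares a block with no other element of $[a,b]$, by minimality, and with no element outside $[a,b]$, by the noncrossing condition. So it is a singleton. Now $b-a$ is even. If $b-a\geq4$, merging $\{a+1\}$ and $\{a+3\}$ gives a bicolored partition with only $n$ blocks, which is impossible. Thus $b=a+2$. Take $i=a+1$; deleting $i$ and $i+1$ and renumbering leaves the required $\pi$.
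\end{proof}

The matching operation on vectors is as follows. For $1<i<2n$, define $\phi_i:\R^{2n-2}\to\R^{2n}$ and $U_i:\Alt^n\R^{2n-2}\to\Alt^{n+1}\R^{2n}$ by
\begin{align*}
\phi_i(y)&=(y_1,\dots,y_{i-1},\,0,\,-y_{i-1},-y_i,\dots,-y_{2n-2}),\\
U_i(w_1\wedge\dots\wedge w_n)&=\phi_i(w_1)\wedge\dots\wedge\phi_i(w_n)\wedge e_i.
\end{align*}
We also record from~\eqref{eq:Omega} that
\begin{equation}\label{eq:neighbors}
\Omega_n(e_i,x)=(-1)^{i+1}(x_{i-1}+x_{i+1})\qquad(1<i<2n).
\end{equation}

\begin{lemma}\label{lem:insert}
Let $1<i<2n$.
\begin{enumerate}
\item[(a)] $U_if_\pi=f_{\pi^i}$ for every Kreweras pair $\pi$ on $[2n-2]$.
\item[(b)] The members of $\IG_n$ containing $e_i$ are exactly the subspaces $\phi_i(X')\oplus\R e_i$ with $X'\in\IG_{n-1}$. Thus their Pl\"ucker vectors are the images under $U_i$ of those of the members of $\IG_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\phi_i$ fixes $e_j$ for $j<i-1$, sends $e_{i-1}$ to $e_{i-1}-e_{i+1}$, and sends $e_j$ to $-e_{j+2}$ for $j\geq i$. Given $I$, put $A=\{j\in I:j<i-1\}$ and $B=\{j+2:j\in I,\ j\geq i\}$. Moving $e_i$ to the left of $e_B$ cancels the sign $(-1)^{|B|}$ coming from $\phi_i$, so
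\[
U_ie_I=\begin{cases}
e_A\wedge e_i\wedge e_B&\text{if }i-1\notin I,\\
e_A\wedge(e_{i-1}\wedge e_i+e_i\wedge e_{i+1})\wedge e_B&\text{if }i-1\in I.
\end{cases}
\]
As $I$ runs over the sets concordant with $\pi$, each set concordant with $\pi^i$ appears on the right exactly once.

(b) Substitute $\phi_i(y)$ and $\phi_i(y')$ into~\eqref{eq:Omega}. The terms $j=i-1$ and $j=i$ vanish, and the remaining terms are, in order, those of $\Omega_{n-1}(y,y')$. So $\phi_i$ is an injection carrying $\Omega_{n-1}$ to $\Omega_n$. By~\eqref{eq:neighbors}, the space of vectors $\Omega_n$-orthogonal to $e_i$ is $\phi_i(\R^{2n-2})\oplus\R e_i$. An isotropic subspace containing $e_i$ lies in this space, and hence has the form $\phi_i(X')\oplus\R e_i$. Finally, a subspace of this form is isotropic if and only if $X'$ is.
\end{proof}

The last lemma is the splitting described in the introduction.

\begin{lemma}\label{lem:split}
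Suppose $X\in\IG_n$ contains $u+v$, where $\Omega(u,v)\neq0$. Then a Pl\"ucker vector of $X$ is the sum of Pl\"ucker vectors of two members of $\IG_n$, one containing $u$ and the other containing $v$.
\end{lemma}

\begin{proof}
Let $Y=\{y\in X:\Omega(u,y)=0\}$. Since $\Omega(u,u+v)\neq0$, we have $X=Y\oplus\R(u+v)$. The space $Y$ is orthogonal to $u$ and to $u+v$, hence also to $v$. Since $\Omega(u,v)\neq0$, it contains neither $u$ nor $v$. Therefore $Y\oplus\R u$ and $Y\oplus\R v$ belong to $\IG_n$. For a Pl\"ucker vector $\eta$ of $Y$, the required sum is $\eta\wedge(u+v)=\eta\wedge u+\eta\wedge v$.
\end{proof}

\begin{example}
In Example~\ref{eg:resistor}, take $u=ce_2$ and $v=e_3$. Then $Y$ is the kernel of $\Omega_2$, and the two summands are $cf_{13|2|4}$ and $f_{1|3|24}$. They correspond to contracting and to deleting the resistor.
\end{example}

\begin{proposition}\label{prop:span}
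Every $f_\pi$ is a Pl\"ucker vector of a member of $\IG_n$, and every member of $\IG_n$ has its Pl\"ucker vectors in $H_n$.
\end{proposition}

\begin{proof}
We induct on $n$. For $n=1$ we have $\Omega_1=0$ and $\IG_1=\{\R^2\}$, and the only $f_\pi$ is $e_1\wedge e_2$. Let $n\geq2$. The first claim follows from the inductive hypothesis and Lemmas~\ref{lem:singleton} and~\ref{lem:insert}.

For the second claim, call a vector \emph{good} if every member of $\IG_n$ containing it has its Pl\"ucker vectors in $H_n$. We must find a good vector in each $X\in\IG_n$. We have two rules:
\begin{enumerate}
\item[(i)] Nonzero multiples of $e_2,\dots,e_{2n-1}$ are good. This follows from Lemma~\ref{lem:insert}(b) and the inductive hypothesis, since $U_iH_{n-1}\subseteq H_n$ by Lemma~\ref{lem:insert}(a).
\item[(ii)] If $u$ and $v$ are good and $\Omega(u,v)\neq0$, then $u+v$ is good, by Lemma~\ref{lem:split}.
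\end{enumerate}
Let $W=\Span(e_2,\dots,e_{2n-1})$. Any $u\in W$ whose coordinates $u_2,\dots,u_{2n-1}$ are all nonzero is good. Indeed, we can add its terms one at a time using (i) and (ii), because
\[
\Omega(u_2e_2+\dots+u_{k-1}e_{k-1},\ u_ke_k)=\pm u_{k-1}u_k\neq0\qquad(3\leq k\leq2n-1).
\]

Now let $X\in\IG_n$. Since $\dim X+\dim W=3n-1>2n$, there is a nonzero $x\in X\cap W$. The linear form $\Omega(\,\cdot\,,x)$ is nonzero on $W$. Otherwise~\eqref{eq:neighbors} would give $x_{i-1}=-x_{i+1}$ for all $1<i<2n$, and then $x_1=x_{2n}=0$ would force $x=0$. So, avoiding finitely many affine hyperplanes, we can choose $u\in W$ with
\[
\Omega(u,x)\neq0\qquad\text{and}\qquad u_i\notin\{0,x_i\}\quad\text{for }1<i<2n.
\]
Both $u$ and $x-u$ are good by the previous paragraph, and $\Omega(u,x-u)=\Omega(u,x)\neq0$. By (ii), $x$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second claim of Proposition~\ref{prop:span} gives $\IG_n\subseteq\P(H_n)\cap\Gr(n+1,2n)$. The first claim, together with Lemma~\ref{lem:linear}, gives the reverse inclusion. Passing to totally nonnegative points and applying Theorem~\ref{thm:Lam} yields the description of $\mathcal X_n$.
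\end{proof}

\begin{remark}\label{rem:fields}
The proof that $\P(H_n)\cap\Gr(n+1,2n)=\IG_n$ used no property of $\R$ except that it is an infinite field. Isotropy and membership in a linear span are unaffected by extension of scalars, so this equality holds over every field.
\end{remark}

\section{Comparison with other work}\label{sec:comparison}

\subsection{Earlier proofs}

The argument of Chepuri, George and Speyer~\cite[Section 3]{CGS} identifies $H_n$ with the kernel of the contraction $\kappa:\Alt^{n+1}\R^{2n}\to\Alt^{n-1}\R^{2n}$ by $\Omega$. For one inclusion, they factor $f_\pi$ as a wedge of one vector per block, which requires a sign count over the blocks, and they check by cases that the factors are orthogonal. For equality, they combine Lam's theorem that the $f_\pi$ are independent with the formula $\dim\Ker\kappa=\Cat_n$, which they quote from the literature. In our proof, the local computation of Lemma~\ref{lem:insert} replaces the sign count and the case analysis, and Lemma~\ref{lem:split} removes the need for both quoted results. The step common to the two proofs is Lemma~\ref{lem:linear}, which is a form of their Lemma~3.1.

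Bychkov, Gorbounov, Kazakov and Talalaev~\cite{BGKT} obtained the result independently in Lam's convention. They show that Lam's linear space is invariant under an action of $\mathrm{Sp}(2n-2)$, and identify it with the fundamental representation of dimension $\Cat_n$. See also Gao, Lam and Xu~\cite[Theorem 6.3]{GLX}. Bychkov, Gorbounov, Guterman and Kazakov~\cite{BGGK} relate the two conventions and show that Lam's vectors determine the form up to scale. They also show that the generators of the electrical Lie algebra take each of these vectors to another one or to zero, a statement close in spirit to Lemma~\ref{lem:insert}(a).

Our proof is not the dimension count in disguise, since that count fails in characteristic $2$ while Remark~\ref{rem:fields} still applies. To see this, take $n=5$, so that $\Omega$ has a two-dimensional kernel and is nondegenerate on the eight-dimensional space $W$. In characteristic $2$, contracting twice by $\Omega$ gives zero, so the contraction $\Alt^4W\to\Alt^2W$ has rank at most $27$. Wedging its kernel with a basis of the kernel of $\Omega$ gives $\dim\Ker\kappa\geq70-27=43$, whereas $\Cat_5=42$.

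\subsection{Sources of the ingredients}

The individual tools above are familiar. The operation $\pi\mapsto\pi^i$ is the insertion of a cup into a Temperley--Lieb diagram. In network terms it adds an isolated vertex to the network or to its dual; compare~\cite{Lam}. Lemma~\ref{lem:insert}(b) is symplectic reduction along $e_i$, and Lemma~\ref{lem:split} is the usual description of the lines on a Lagrangian Grassmannian.

Generating all Lagrangian subspaces along such lines, by induction on the rank, is an established technique in incidence geometry. Cooperstein~\cite{Cooperstein} for finite fields, and De Bruyn and Pasini~\cite{DP} for infinite fields, showed that a Catalan number of Lagrangian subspaces suffices when the field has at least three elements. Proposition~\ref{prop:span} is in the spirit of their work, though it does not use it. What is new here, to our knowledge, is that these tools can be applied directly to Lam's vectors, and that they alone prove Theorem~\ref{thm:main}.

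\begin{thebibliography}{9}

\bibitem{BGGK} B.~Bychkov, V.~Gorbounov, L.~Guterman and A.~Kazakov, \emph{Symplectic geometry of electrical networks}, arXiv:2406.03021.

\bibitem{BGKT} B.~Bychkov, V.~Gorbounov, A.~Kazakov and D.~Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.

\bibitem{CGS} S.~Chepuri, T.~George and D.~E.~Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418. Numbering refers to the version of June 2021.

\bibitem{Cooperstein} B.~N.~Cooperstein, \emph{On the generation of dual polar spaces of symplectic type over finite fields}, J. Combin. Theory Ser. A \textbf{83} (1998), 221--232.

\bibitem{DP} B.~De Bruyn and A.~Pasini, \emph{Generating symplectic and Hermitian dual polar spaces over arbitrary fields nonisomorphic to $\mathbb F_2$}, Electron. J. Combin. \textbf{14} (2007), R54.

\bibitem{GLX} Y.~Gao, T.~Lam and Z.~Xu, \emph{Electrical networks and the grove algebra}, arXiv:2208.12798.

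\bibitem{Kreweras} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{Lam} T.~Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. \textbf{338} (2018), 549--600.

\end{thebibliography}

\end{document}
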